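\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\def\uv{{\mathfrak M_{v}}}
\def\uw{{\mathfrak M_{w}}}
\def\mv{{\mathsf M^{+}_{v}}}
\def\mw{{\mathsf M^{+}_{w}}}
\def\mvv{{\mathsf M^{-}_{v}}}
\def\mww{{\mathsf M^{-}_{w}}}
\def\fm{{{\bf R}{\mathcal S}}}
\def\e{{\mathsf e}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Theta bundles on abelian surfaces and symmetry]{Theta bundles on moduli of sheaves over abelian surfaces: Euler characteristics by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Marian--Oprea formulas for the Euler characteristics of Theta bundles on moduli spaces of sheaves over an abelian surface. Symmetry reduces the count on the full moduli space to the dimension of a symmetric power, and one change of variables then fixes the determinant.
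\end{abstract}
\maketitle

\section{Introduction}

Fix a complex abelian surface $A$ with an ample class $H$, and let $\omega$ be the point class. Even cohomology classes will be written
$$v=(r,\lambda,\chi),\qquad w=(r',\lambda',\chi').$$
We call $v$ a Mukai vector if it is integral and $\lambda\in {\rm NS}(A)$. We put
$$d_v=\frac12\langle v,v\rangle=\frac{\lambda^2}{2}-r\chi,\qquad c_1(v\otimes w)=r\lambda'+r'\lambda .$$
Let $\uv$ be the moduli space of Gieseker $H$-semistable sheaves with Chern character $v$. We work under the following hypothesis.

\begin{assumption}\label{ass}
The Mukai vector $v$ is primitive, $H$ lies on no wall for $v$, and
\begin{itemize}
\item[(i)] either $r>0$ and $d_v\geq 0$,
\item[(ii)] or $r=0$, $\lambda$ is effective, $\chi\neq0$ and $d_v>0$.
\end{itemize}
\end{assumption}

All points of $\uv$ are then stable sheaves, and $\uv$ is a projective manifold of dimension $2d_v+2$. Let $w$ be a Mukai vector with $\chi(v\otimes w)=\int_A vw=0$, represented by a complex $F$. It determines the Theta bundle
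$$\Theta_w=\det {\bf R}p_{!}(\mathcal E\otimes q^{\star}F)^{-1}$$
on $\uv$. Here $p,q$ are the projections of $\uv\times A$ and $\mathcal E$ is the universal sheaf; when there is none, the bundle is defined by descent. Its Chern class does not depend on $F$.

Write $\mathcal P$ for the Poincar\'e bundle on $A\times\widehat A$, $\fm$ for the Fourier--Mukai transform, and $\hat v=(\chi,\hat\lambda,r)$ for its action on cohomology. After a choice of origins, $\det E$ and $\det\fm(E)$ define morphisms
$$\alpha^+:\uv\to\widehat A,\qquad \alpha^-:\uv\to A.$$
We denote by $\mv$, $\mvv$ and $K_v$ the fibers of $\alpha^+$, $\alpha^-$ and $(\alpha^+,\alpha^-)$. Our purpose is to reprove the main theorem of Marian and Oprea \cite{MO}.

\begin{theorem}\label{main}
Let $v$ satisfy Assumption \ref{ass}, and let $w$ be any Mukai vector with $\chi(v\otimes w)=0$ and $d_v+d_w\neq0$. Then
$$\chi(\mv,\Theta_w)=\frac12\,\frac{c_1(v\otimes w)^2}{d_v+d_w}\binom{d_v+d_w}{d_v}.$$
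In particular, if $w$ also satisfies Assumption \ref{ass}, this number equals $\chi(\mw,\Theta_v)$.
\end{theorem}

The two companion formulas of \cite{MO} follow with little extra work.

\begin{theorem}\label{two}
For $v$ and $w$ as in Theorem \ref{main},
$$\chi(\mvv,\Theta_w)=\frac12\,\frac{c_1(\hat v\otimes\hat w)^2}{d_v+d_w}\binom{d_v+d_w}{d_v}.$$
If $w$ also satisfies Assumption \ref{ass}, this number equals $\chi(\mww,\Theta_v)$.
\end{theorem}

\begin{theorem}\label{three}
For $v$ and $w$ as in Theorem \ref{main},
$$\chi(K_v,\Theta_w)=\frac{d_v^2}{d_v+d_w}\binom{d_v+d_w}{d_v}.$$
If $w$ also satisfies Assumption \ref{ass}, this number equals $\chi(\uw,\Theta_v)$.
\end{theorem}

The choice of fiber is immaterial, except for $K_v$ when $d_v=0$ and for $\mvv$ when $d_v=\chi=0$. In these two cases we mean the general fiber, which is empty; the formulas fail for special fibers already when $v=(1,0,0)$. Theorem \ref{main} needs no such convention. The last assertion of Theorem \ref{three} is proved in \cite{MO} for Picard number one, and is quoted without this restriction in \cite{BMOY}.

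These equalities are the numerical evidence for strange duality on abelian surfaces. Their proof in \cite{MO} begins with $K_v$. For $d_v\geq3$ it combines Yoshioka's determination of the deformation type and Beauville--Bogomolov form of $K_v$ \cite{Y}, the Riemann--Roch polynomial of a hyperk\"ahler manifold, and the Hilbert scheme formula of \cite{EGL}. The case $d_v=2$ takes a long separate study of sheaves on the Kummer surface. Three \'etale covers, each with its own intersection calculation, then lead from $K_v$ to the other moduli spaces.

We go in the opposite direction and begin with $\uv$. When $v$ has rank one, $\chi(\uv,\Theta_w)$ depends only on $d_w$ and the rank of $w$. The Fourier--Mukai transform exchanges rank and Euler characteristic, so the rank of $w$ cannot matter either. We may therefore take it to be zero, and then the answer is given by a symmetric power. To pass to $\mv$, we evaluate one integral over $\uv\times A$ in two ways. We use neither hyperk\"ahler geometry nor \cite{EGL}, and all $d_v\geq1$ are treated together.

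Like \cite{MO}, we rely on Yoshioka's work to reduce to rank one, and we do not reprove it. We use the reduction itself, by deformations and Fourier--Mukai isomorphisms, in place of the description of $K_v$ that he derives from it. The precise statements are in Section \ref{facts}; none of them concerns Theta bundles.

Several of the ideas have precedents. Transport of integrals to the Hilbert scheme is familiar for $K3$ surfaces \cite{GNY}, \cite{Ob}. The two symmetries of Section \ref{full}, namely $SL_4(\mathbb Z)$ and a Fourier--Mukai isomorphism between rank one moduli spaces, are among those from which Markman builds the monodromy group of generalized Kummer varieties \cite{Mar}. The action in Section \ref{fixed} is modeled on one in \cite{MO}, but is built from $w$ instead of $v$. Lemma \ref{pull} is a cohomological relative of Oprea's transformation formula for Theta bundles \cite{Op}.

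\section{Preliminaries on Theta classes}

\subsection{The Theta class}
A subscript $(k)$ denotes the component in $H^{2k}$, and we omit pullbacks by projections. Let $\mathcal E$ be a quasi-universal family on $\uv\times A$, with fibers $E^{\oplus\rho}$ \cite[\S 4.6]{HL}, and set $\e=\ch(\mathcal E)/\rho$. Let
$$v^\perp=\Big\{w\in H^{2\star}(A,\mathbb Q):\ \int_Avw=0\Big\}.$$
For $w\in v^\perp$, algebraic or not, define
\begin{equation}\label{theta}
\theta(w)=-\big[p_\star(\e\cdot w)\big]_{(1)},\qquad P_v(w)=\int_{\uv}\exp(\theta(w))\,\td(\uv).
\end{equation}
Thus $P_v$ is a polynomial on $v^\perp$. When $w$ is a Mukai vector, Riemann--Roch gives $\theta(w)=c_1(\Theta_w)$ and $P_v(w)=\chi(\uv,\Theta_w)$.

Since $\int_A vw=0$, multiplying $\e$ by an even class $1+\cdots$ from the base does not change $\theta(w)$. Quasi-universal families are unique up to tensoring with bundles from the base. Hence $\theta(w)$ is well defined, and its pullback by a morphism $S\to\uv$ can be computed by \eqref{theta} from any quasi-family inducing that morphism.

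The group $A\times\widehat A$ acts on $\uv$ by $E\mapsto t_x^\star E\otimes y$. This changes a determinant $\Lambda$ into $t_x^\star\Lambda\otimes y^r$. As $r>0$ or $\lambda^2\neq0$, the fibers of $\alpha^+$ are permuted transitively. They are therefore smooth with trivial normal bundle, and
\begin{equation}\label{fiber}
\chi(\mv,\Theta_w)=\int_{\uv}(\alpha^+)^\star[{\rm pt}]\,\exp(\theta(w))\,\td(\uv).
\end{equation}
The analogous formulas hold for the general fibers of $\alpha^-$ and $(\alpha^+,\alpha^-)$. Outside the two exceptional cases of the Introduction, these fibers are also permuted transitively; see \cite[\S4]{Y} for the latter map.

\subsection{Three facts about the moduli spaces}\label{facts}
The first fact is Yoshioka's reduction \cite{Y}. We quote it in the form proved by Perego and Rapagnetta \cite[Theorem 1.7, Remark 1.9 and \S2]{PR}, which covers every $d_v\geq1$.

\begin{fact}\label{chain}
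Two triples $(A,v,H)$ satisfying Assumption \ref{ass}, with the same $d_v\geq1$, are joined by a finite chain of triples for which all semistable sheaves are stable. Consecutive moduli spaces in the chain are
\begin{itemize}
\item[(a)] either fibers of the smooth projective relative moduli space of a family of triples over a connected base,
\item[(b)] or isomorphic via tensoring with a line bundle, or via $\fm$ up to shift.
\end{itemize}
\end{fact}

A change of $H$ that preserves the stable sheaves is included in (b), as tensoring with $\mathcal O_A$. The second fact is the case $r=a=1$ of \cite[Proposition 3.2]{Y}.

\begin{fact}\label{swap}
If ${\rm NS}(A)=\mathbb ZH$ and $v=(1,H,1)$, then $E\mapsto\fm(E)^\vee$ is an isomorphism from $\uv$ to the moduli space of rank one sheaves on $\widehat A$ with vector $\hat v^\vee$.
\end{fact}

Here $\vee$ is the derived dual, which acts on $H^{2k}$ by $(-1)^k$. The third fact comes from Mukai's classification of semihomogeneous bundles \cite[\S7]{Muk2}.

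\begin{fact}\label{zero}
If $d_v=0$, $r>0$ and $E\in\uv$, then $y\mapsto E\otimes y$ identifies $\uv$ with the quotient of $\widehat A$ by a subgroup of order $r^2$.
\end{fact}

We will need the standard compatibility of $\theta$ with these operations, cf.\ \cite[\S2.2]{Y}.

\begin{lemma}\label{transport}
Let $\uv$ and $\mathfrak M_u$ be related as in Fact \ref{chain} or Fact \ref{swap}. There is a linear isomorphism $\phi:v^\perp\to u^\perp$ such that
$$d_{\phi(w)}=d_w,\qquad P_u(\phi(w))=P_v(w).$$
For tensoring with a line bundle, $\phi(w)$ has rank $r'$. In Fact \ref{swap}, it has rank $-\chi'$.
\end{lemma}

\begin{proof}
In case (a), let $\phi$ be parallel transport. The Todd class and a quasi-universal family exist on the relative moduli space, so the integral \eqref{theta} is locally constant on the base.

In the other cases the functor carries a quasi-universal family to a quasi-universal family. It replaces $\e$ by $\e\exp(c_1(L))$, by $\pm\hat\e$, or by $\hat\e^\vee$. We take $\phi(w)$ to be, respectively,
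$$w\exp(-c_1(L)),\qquad \pm\hat w,\qquad -\hat w^\vee .$$
These maps preserve $d_w$. They also preserve $\theta(w)$. Indeed, $p_\star(\hat\e\cdot\hat w)=p_\star(\e\cdot w)$ by the projection formula and Fourier inversion \cite{Muk1}, while $\vee$ changes the sign of the component in $H^6$, which is the one pushed forward in \eqref{theta}.
\end{proof}

\section{Euler characteristics on the full moduli space}\label{full}

\subsection{Two symmetries}
We first show that $P_v(w)$ depends only on $d_v$ and $d_w$.

\begin{lemma}\label{rankone}
If $v$ has rank one and $d_v=n\geq1$, then $P_v(w)$ is a polynomial in $d_w$ and $r'$.
\end{lemma}

\begin{proof}
After a twist, $v=(1,0,-n)$. Then $w=(r',\lambda',nr')$ and
$$\uv=A^{[n]}\times\widehat A,\qquad \mathcal E=I_{\mathcal Z}\otimes\mathcal P,$$
with $\mathcal Z$ the universal subscheme. With the Douady space in place of the Hilbert scheme, this makes sense for every two-dimensional complex torus, and in families.

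Write $A=\mathbb R^4/\mathbb Z^4$. The linear complex structures $J$ inducing the given orientation form the connected manifold $GL_4^+(\mathbb R)/GL_2(\mathbb C)$. Hence all the tori $A_J$ give the same polynomial $P_v$. Any $g\in SL_4(\mathbb Z)$ is an isomorphism $A_J\to A_{gJg^{-1}}$, so $P_v$ is invariant under $SL_4(\mathbb Z)$, and by Zariski density under $SL_4$. The invariants of $SL_4$ on $H^2(A)=\bigwedge^2H^1(A)$ are the polynomials in the Pfaffian, which is $\lambda'^2/2=d_w+nr'^2$.
\end{proof}

\begin{lemma}\label{universal}
For each $n\geq1$ there is a polynomial $R_n$ such that $P_v(w)=R_n(d_w)$ whenever $d_v=n$.
\end{lemma}

\begin{proof}
By Fact \ref{chain} and Lemma \ref{transport}, it suffices to treat a single triple. Choose $A$ with ${\rm NS}(A)=\mathbb ZH$ and $H^2=2n+2$, and let $v=(1,H,1)$. Lemma \ref{rankone} applies on both sides of the isomorphism in Fact \ref{swap}. It gives polynomials $R$ and $R'$ with
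$$P_v(w)=R(d_w,r')=R'(d_w,-\chi').$$
The functions $r',\chi',d_w$ are algebraically independent on
$$v^\perp=\{r'+H\cdot\lambda'+\chi'=0\}.$$
Indeed, $r'$ and $\chi'$ can be chosen freely, and $d_w$ then still varies with the component of $\lambda'\in H^2(A,\mathbb Q)$ orthogonal to $H$. So $R$ does not involve $r'$.
\end{proof}

\subsection{The evaluation}
One family of examples now determines the answer.

\begin{proposition}\label{whole}
For $v$ satisfying Assumption \ref{ass} and all $w\in v^\perp$,
$$P_v(w)=d_w\binom{d_v+d_w-1}{d_v}.$$
Equivalently, $(d_v+d_w)P_v(w)=d_w^2\binom{d_v+d_w}{d_v}$.
\end{proposition}

\begin{proof}
Let $d_v=n\geq1$. By Lemma \ref{universal} we may take $v=(1,0,-n)$ and $w=(0,D,0)$ with $D$ ample, since $d_w=D^2/2=h^0(D)$ then takes infinitely many values. We have $\e_{(2)}=c_1(\mathcal P)^2/2-[\mathcal Z]$, so
\begin{equation}\label{example}
\theta(w)=D_{(n)}-\widehat D\qquad\text{on }A^{[n]}\times\widehat A.
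\end{equation}
Here $D_{(n)}=p_\star([\mathcal Z]\cdot D)$ is the divisor of subschemes meeting $D$. It is pulled back from the descent of $D^{\boxtimes n}$ to the symmetric product, which has rational singularities. Therefore
$$H^\star(A^{[n]},D_{(n)})=H^\star(A^n,D^{\boxtimes n})^{S_n}={\rm Sym}^nH^0(A,D),$$
of dimension $\binom{d_w+n-1}{n}$. The factor $\widehat A$ contributes $\widehat D^2/2=d_w$.

Let $d_v=0$. The pullback of $\theta(w)$ to the cover $\widehat A$ of Fact \ref{zero} is minus the Fourier--Mukai transform of $c_1(v\otimes w)$. Thus $r^2P_v(w)=c_1(v\otimes w)^2/2$. Expanding the square, we find
$$\frac12(r\lambda'+r'\lambda)^2=r^2d_w+r'^2d_v+rr'\int_Avw=r^2d_w,$$
so $P_v(w)=d_w$.
\end{proof}

\section{Fixing the determinant}\label{fixed}

Let $w\in v^\perp$ be a Mukai vector with $r'\neq0$, and let $\Lambda'$ be a line bundle of class $\lambda'$. We let $A$ act on $\uv$ by
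$$\mu:\uv\times A\to\uv,\qquad \mu(E,x)=t_{r'x}^\star E\otimes t_x^\star\Lambda'\otimes\Lambda'^{-1}.$$
We abbreviate $\theta=\theta(w)$ on $\uv$, $c=c_1(v\otimes w)$ on $A$, and $\pi=(\alpha^+\times1)^\star c_1(\mathcal P)$ on $\uv\times A$.

\begin{lemma}\label{pull}
We have $\mu^\star\theta=\theta+d_w(\pi+c)$.
\end{lemma}

\begin{proof}
The point is that $\mu$ becomes a pure translation after twisting by the rational class $\ell=\lambda'/r'$. We use coordinates $(E,x,z)$ on $\uv\times A\times A$, and indicate pullbacks by their arguments in $A$. The family defining $\mu$ has normalized Chern character
$$\e(z+r'x)\,\exp\big(\lambda'(z+x)-\lambda'(z)\big).$$
The mixed K\"unneth component of $\lambda'(z+kx)$ is linear in $k$. So the exponent differs from $\ell(z+r'x)-\ell(z)$ by a class depending on $x$ alone, which does not affect $\mu^\star\theta$. Setting $\mathsf f=\e\exp(\ell)$, we may thus compute with the class $\mathsf f(z+r'x)\exp(-\ell(z))$. Since
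$$\exp(-\ell)\,w=r'-\frac{d_w}{r'}\,\omega,$$
definition \eqref{theta} gives
$$\mu^\star\theta=-r'\Big[\int_{z\in A}\mathsf f(z+r'x)\Big]_{(1)}+\frac{d_w}{r'}\,\mathsf f_{(1)}(r'x).$$

We now work modulo classes pulled back from $\uv$. The first term is such a class, by the substitution $z\mapsto z-r'x$. The see-saw theorem applied to $\det\mathcal E$ gives $\mathsf f_{(1)}\equiv\pi+\lambda+r\ell$. Hence
$$\mu^\star\theta\equiv\frac{d_w}{r'}\big(r'\pi+r'^2(\lambda+r\ell)\big)=d_w(\pi+c).$$
Restriction to $x=0$ shows that the missing class from $\uv$ is $\theta$.
\end{proof}

\begin{proposition}\label{ratio}
If $r'd_w\neq0$, then
$$d_w^2\,\chi(\mv,\Theta_w)=\frac{c^2}{2}\,P_v(w).$$
\end{proposition}

\begin{proof}
We evaluate
$$I=\int_{\uv\times A}\exp(\theta+d_w\pi)\,\td(\uv)$$
in two ways. The pushforward of $c_1(\mathcal P)^4/4!$ to $\widehat A$ is the point class. Integrating first over $A$ and using \eqref{fiber}, we obtain $I=d_w^4\,\chi(\mv,\Theta_w)$.

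On the other hand, $(E,x)\mapsto(\mu(E,x),x)$ is an automorphism of $\uv\times A$, so it preserves $\td(\uv\times A)=\td(\uv)$. By Lemma \ref{pull}, it pulls $\theta-d_wc$ back to $\theta+d_w\pi$. Therefore
\[
I=\int_{\uv\times A}\exp(\theta-d_wc)\,\td(\uv)=P_v(w)\cdot\frac{d_w^2c^2}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{whole} and \ref{ratio} give
\begin{equation}\label{final}
(d_v+d_w)\,\chi(\mv,\Theta_w)=\frac{c_1(v\otimes w)^2}{2}\binom{d_v+d_w}{d_v}
\end{equation}
for all Mukai vectors $w\in v^\perp$ with $r'd_w\neq0$. For fixed $v$, both sides are polynomials in $w$, by \eqref{fiber}. It remains to see that neither $r'$ nor $d_w$ vanishes identically on the algebraic part of $v^\perp$. This is a hyperplane in $\mathbb Q\oplus{\rm NS}(A)_{\mathbb Q}\oplus\mathbb Q$, a nondegenerate quadratic space of dimension at least $3$, so it is not totally isotropic. It differs from $\{r'=0\}$ because $v$ is not a multiple of $\omega$. Hence \eqref{final} holds for every Mukai vector $w\in v^\perp$. The last assertion follows by exchanging $v$ and $w$.
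\end{proof}

\section{Fixing the determinant of the Fourier--Mukai transform}

Both remaining theorems follow from the arguments already given.

\begin{proof}[Proof of Theorem \ref{two}]
We saw in Lemma \ref{transport} that $\theta(w)=-[p_\star(\hat\e\cdot\hat w)]_{(1)}$. Moreover, $\fm$ exchanges translations with twists by degree zero line bundles \cite{Muk1}; in families, this holds up to a line bundle from the base. So $\widehat A$ acts on $\uv$ by applying the formula for $\mu$, with $\hat w$ in place of $w$, to the complexes $\fm(E)$.

The calculations of Section \ref{fixed} involve only Chern characters and determinants, so they are valid for complexes. They apply with $(A,\e,v,w,\alpha^+)$ replaced by $(\widehat A,\hat\e,\hat v,\hat w,\alpha^-)$. Since $d_{\hat w}=d_w$, this proves the Theorem unless $\hat v$ is a multiple of the point class. In that case $v=(1,0,0)$, the map $\alpha^-$ is constant, and both sides vanish.
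\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The value of $\chi(\uw,\Theta_v)$ is given by Proposition \ref{whole}. If $d_v=0$, then $K_v$ is empty and the formula is clear.

Let $d_v=n\geq1$. Then $(\alpha^+,\alpha^-)$ is the Albanese map \cite[Theorem 0.1]{Y}, so the class $[K_v]$ is preserved by isomorphisms and by parallel transport. Lemmas \ref{transport}--\ref{universal} therefore hold, with the same proofs, when $[K_v]$ is inserted in the integral defining $P_v$. We may again take $v=(1,0,-n)$ and $w=(0,D,0)$ with $D$ ample. Up to sign, $\alpha^-$ is now the summation map of $A^{[n]}$, so $\mvv=K_v\times\widehat A$. We also have $c_1(\hat v\otimes\hat w)=-n\widehat D$. By \eqref{example} and Theorem \ref{two},
$$d_w\,\chi(K_v,\Theta_w)=\chi(\mvv,\Theta_w)=\frac{n^2d_w}{n+d_w}\binom{n+d_w}{n}.$$
Dividing by $d_w$ finishes the proof.
\end{proof}

\end{document}
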